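# Minimum Homotopy Area and Self-Overlapping Curves via Non-Crossing Matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the complexity of computing the minimum homotopy area of a closed plane curve and of recognizing curves that bound immersed disks. Our first contribution is a formula: the minimum homotopy area is the cost of a cheapest non-crossing matching of linearly many points on a line, and the winding area is the cost when crossings are allowed. Our second and main contribution is an algorithm that computes the minimum homotopy area of a closed walk of length $L$ and depth $d$ in any plane graph in $O(Ld^2)$ time. Under the combinatorial clique hypothesis, this bound is optimal among combinatorial algorithms, up to subpolynomial factors, for every polynomial relation between $d$ and $L$. For a generic curve with $n$ crossings it replaces $O(n^3d^3)$ by $O(nd^2)$, which is linear when the depth is bounded. Our third contribution answers a question of Evans and Wenk: on the sphere, self-overlapping polygons can be recognized in matrix multiplication time.

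## 1 Introduction

The *minimum homotopy area* $\sigma(\gamma)$ of a closed plane curve $\gamma$ is the least area, counted with multiplicity, that must be swept to contract $\gamma$ to a point. Picture a loop of string on a dusty table, to be gathered up while wiping as little dust as possible. A point must be wiped at least as often as the string winds around it. This gives the lower bound $\sigma(\gamma)\ge W(\gamma)$, where the *winding area* $W(\gamma)$ is the integral of the absolute winding number. The difference $\operatorname{obs}(\gamma)=\sigma(\gamma)-W(\gamma)$ is called the *obstinance* of $\gamma$ [9]. It vanishes for *self-overlapping curves*, which bound orientation-preserving immersions of a disk, and for *interior boundaries*, whose disks may have branch points.

Winding area can be computed face by face. Homotopy area cannot, since parts of the curve that lie far apart may cancel against each other. We show that the cost of finding these cancellations is governed by the *depth* of the curve: the number of strands that one may have to cross to reach the outside.

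### 1.1 Related work

**Self-Overlapping Curves and Interior Boundaries.** Titus [23] and Blank [3] gave the first combinatorial tests for these curves. Shor and Van Wyk [22] recognize self-overlapping plane polygons with $N$ edges in $O(N^3)$ time. Evans and Wenk [9] characterized both classes through homotopy area and found sufficient conditions in terms of subcurves. Among other questions, they asked how quickly self-overlapping curves can be recognized on the sphere. Francis [13] classified the immersed disks bounded by a spherical curve, and Ezell and Marx [10] treated other surfaces. We are not aware of a polynomial time bound for these criteria.

**Minimum Homotopy Area.** Chambers and Wang [5] proposed homotopy area as a similarity measure and computed it for two simple curves. Fasy, Karakoç, and Wenk [11] showed that an optimal homotopy can be assembled from self-overlapping subcurves. Nie [18] identified $\sigma$ with a weighted version of the cancellation norm on a free group [4], which can be computed in time cubic in the length of a word. Chang, Fasy, McCoy, Millman, and Wenk [6] gave a geometric proof, using Blank's word along a dual shortest path tree. For a curve with $n$ crossings and depth $d$ this word has length $O(nd)$. The running time is therefore $O(n^3d^3)$, or $O(n^6)$ in the worst case. For closed walks of length $L$, Ivanov [16] obtained $O(L^3\log L)$ time in the square grid and $O(L^5\log L)$ time in the triangular and hexagonal grids.

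**Matchings and Dynamic Programs.** We borrow several ideas. Graev [15] extended a metric on a set to the free group over it, and such extensions are computed by non-crossing matchings; see [8]. Our formula says that homotopy area is a Graev norm over a line. Shallow plane graphs have small treewidth [19], and small separators are known to speed up elimination [17] and context-free reachability [7]. Our lower bound builds on the hardness of RNA folding [1]. On the sphere we adapt the decomposition of a polygon into trapezoids and monotone pieces [12], and we use Valiant's parsing scheme [24].

### 1.2 New Results

How much time is needed to compute the minimum homotopy area? Our first contribution (Theorem 7 in Section 3) removes the topology from this question. We associate with a generic curve a sequence of $2n+2$ points on a line. Then $\sigma$ is the cost of a cheapest non-crossing matching of the sequence, and the obstinance is exactly the price of forbidding crossings. This yields a necessary and sufficient combinatorial condition for a curve to be an interior boundary or self-overlapping (Corollary 8).

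Our second contribution (Theorems 11 and 15 in Section 4) is the main result. We compute $\sigma(\gamma)$ in $O(Ld^2)$ time for every closed walk $\gamma$ of length $L$ and depth $d$ in a plane graph with arbitrary face areas. Conversely, fix any $0<\eta\le1$. A combinatorial algorithm that is polynomially faster on walks of depth at most $L^\eta$ would refute the combinatorial clique hypothesis. For generic curves, our algorithm also decides in $O(nd^2)$ time whether a curve has zero obstinance, is an interior boundary, is self-overlapping, or is irreducible (Corollary 12).

Our third contribution (Theorems 16 and 17 in Section 5) concerns the sphere, where an immersed disk may cover every point and there is no outside. We put the immersed disks bounded by a spherical polygon in bijection with another family of non-crossing matchings. We then count them with $O(N^\omega)$ arithmetic operations, where one may take $\omega=2.372$.

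## 2 Preliminaries

### 2.1 Walks and Depth

Let $G$ be a connected plane multigraph, given by its rotation system, its exterior face $F_{ext}$, and the area $A(F)>0$ of every bounded face. Let $\gamma$ be a closed walk of length $L$ in $G$. After deleting unused edges, we assume that $\gamma$ traverses every edge. Adding, subtracting, or comparing two areas counts as one operation. A *generic* curve has only transverse double points. If it has $n$ of them, it is a walk of length $2n+1$ in the graph whose vertices are its crossings and its basepoint.

The *multiplicity* of an edge is the number of times $\gamma$ traverses it. The depth $D(F)$ of a face is the least total multiplicity of the edges crossed by a dual path from $F$ to $F_{ext}$. The *depth* of $\gamma$ is the least $d$ such that every face has depth at most $d$ and no vertex is visited more than $d$ times. The second condition accounts for strands that lie on top of each other. For a generic curve it holds as soon as $d\ge2$.

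We write $wn(F,\gamma)$ for the winding number and $\operatorname{whit}(\gamma)$ for the Whitney index. The *signed area* is $A(\gamma)=\sum_F wn(F,\gamma)A(F)$, so that
$$\sigma(\gamma)\ \ge\ W(\gamma)\ \ge\ A(\gamma).$$
Following [9], a generic curve is a *positive interior boundary* if it has zero obstinance, non-negative winding numbers, and positive Whitney index. The first two conditions together say that $\sigma(\gamma)=A(\gamma)$. The self-overlapping curves are exactly the positive interior boundaries of Whitney index $1$ [9].

The *direct split* $\gamma_v$ at a crossing $v$ is the closed subcurve between the two visits to $v$. A generic curve is *irreducible* if no such subcurve is self-overlapping.

### 2.2 Minimum Homotopies

A set of disjoint pairs of positions in a sequence is *non-crossing* if it contains no pairs $\{a,b\}$ and $\{a',b'\}$ with $a<a'<b<b'$. Equivalently, the pairs can be drawn as disjoint chords of a disk. A *folding* of a word in a free group is a non-crossing set of pairs of mutually inverse letters.

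The group $\pi_1(G)$ has a basis with one element $x_F$ for each bounded face, where $x_F$ is conjugate to the counterclockwise boundary of $F$. Give $x_F^{\pm1}$ the weight $A(F)$. Let $\|g\|$ be the least total weight of an expression for $g$ as a product of conjugates of the elements $x_F^{\pm1}$. This function is subadditive and invariant under inversion and conjugation.

**Theorem 1 (Homotopy Area as a Norm [18, Sections 2 and 4]; see also [6]).** *Every closed walk $\gamma$ in $G$ satisfies $\sigma(\gamma)=\|\gamma\|$. For every word $w$ in the letters $x_F^{\pm1}$, the norm $\|w\|$ is the least total weight of the letters left unpaired by a folding of $w$.*

The first statement includes walks that miss some edges. Indeed, appending a walk through all edges followed by its reversal changes neither side.

**Theorem 2 (Optimal Decompositions [11]).** *By repeatedly removing a direct split, a generic curve $\gamma$ can be decomposed into curves $C_1,\dots,C_k$, each of them self-overlapping or the reversal of a self-overlapping curve, such that $\sigma(\gamma)=\sum_i W(C_i)$.*

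### 2.3 Chordal Graphs

We will use two standard properties of intersection graphs of subtrees.

**Lemma 3 (Triangles in Subtree Graphs).** *Let $H$ be the intersection graph of $m$ subtrees of a tree, and suppose each vertex of the tree lies in at most $\kappa$ of them.*

1. *If $ij$ is an edge of a cycle in $H$, then some vertex of that cycle is adjacent to both $i$ and $j$.*
2. *Given $H$, its edges and triangles can be listed in $O(m\kappa^2)$ time.*

*Proof.* The graph $H$ is chordal [14]. Among the cycles through $ij$ that use only vertices of the given cycle, a shortest one has no chord. It is therefore a triangle.

Pairwise intersecting subtrees share a vertex, so cliques have size at most $\kappa$. In linear time we can order the vertices so that the later neighbors of each vertex form a clique [20]. Each vertex then has fewer than $\kappa$ later neighbors, and scanning all paths of two forward edges finds every triangle. ∎

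## 3 Homotopy Area as a Matching Problem

In this section, we place all face areas on a single line and express $\sigma(\gamma)$ through the points where $\gamma$ crosses that line (Theorem 7). We assume that $G$ has $f\ge1$ bounded faces, since otherwise $\sigma(\gamma)=0$.

### 3.1 Ports

Let $T^*$ be a shortest path tree of the dual graph, rooted at $F_{ext}$, with the multiplicities as lengths. We call the edges of $G$ crossed by $T^*$ *cotree edges*. The remaining edges form a spanning tree $T$ of $G$. Each bounded face $F$ is separated from its parent in $T^*$ by a cotree edge $e_F$.

Let $Z$ be a simple closed curve that runs counterclockwise around $T$, very close to it, starting in $F_{ext}$. It crosses each cotree edge once near each end. These $2f$ crossing points are the *ports*, numbered $0,\dots,2f-1$ along $Z$. Each port is attached to the nearby vertex of $T$. For $p\ge1$, *arc $p$* is the part of $Z$ from port $p-1$ to port $p$.

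Suppose $e_F$ has ports $p<q$. The cycle that $e_F$ forms with $T$ encloses the arcs $p+1,\dots,q$, and we say that $e_F$ *covers* them. The faces enclosed by this cycle are $F$ and its descendants in $T^*$. Hence the edges covering a given arc are those crossed by the path in $T^*$ from its face to the root.

**Observation 4.** *The cotree edges that cover any one arc have total multiplicity at most $d$.*

With $p$ as above, arc $p+1$ lies in $F$. We call it the *first arc* of $F$ and give it length $A(F)$. Arcs that are not first arcs have length $0$. The *position* $\alpha(p)$ of port $p$ is the total length of the arcs $1,\dots,p$.

Let $\ell\le L$ be the number of times $\gamma$ traverses a cotree edge. The $i$-th traversal passes through a *start port* $s_i$ and then an *end port* $t_i$. The *port sequence* of $\gamma$ is
$$s_1,t_1,s_2,t_2,\dots,s_\ell,t_\ell .$$
A generic curve has $\ell=f=n+1$, and its port sequence lists every port once.

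Contracting $T$ shows that $\pi_1(G)$ has a basis $\{y_F\}$, where $y_F$ traverses $e_F$ from its smaller port to its larger one. If $F_1,\dots,F_k$ are the children of $F$ in the order of their ports, then
$$x_F=y_F\,y_{F_k}^{-1}\cdots y_{F_1}^{-1}$$
is the counterclockwise boundary of $F$. These equations are triangular, so the $x_F$ form a basis as in Section 2.2. Put $\xi_p=x_F$ if arc $p$ is the first arc of $F$, and $\xi_p=1$ otherwise. Let $g_p=\xi_1\cdots\xi_p$, with $g_0=1$.

**Lemma 5 (Word of a Port Sequence).** *The walk $\gamma$ represents $\prod_{i=1}^{\ell} g_{s_i}^{-1}g_{t_i}$.*

*Proof.* Let $e_F$ have ports $p<q$. The arcs $p+1,\dots,q$ consist of the first arc of $F$, the arcs covered by $e_{F_1},\dots,e_{F_k}$ in this order, and further arcs of $F$, for which $\xi=1$. By induction from the leaves of $T^*$,
$$y_F=x_Fy_{F_1}\cdots y_{F_k}=\xi_{p+1}\cdots\xi_q=g_p^{-1}g_q .$$
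The opposite traversal represents $g_q^{-1}g_p$. ∎

### 3.2 Sectors and Local Matchings

Our algorithm will need matchings that pair only nearby ports, so we prove the key lemma in that generality. *Mark* any set of ports that includes $0$ and $2f-1$. A *sector* is the closed part of $Z$ between two consecutive marked ports. Each of the arcs $1,\dots,2f-1$ lies in exactly one sector.

A *piece* is an ordered pair $(s,t)$ of distinct ports in a common sector. Both of its *entries* are assigned to that sector, and the piece represents $g_s^{-1}g_t$. A sequence $u$ of pieces represents the product $\langle u\rangle$ of these elements.

The *cost* of a perfect matching of the entries of $u$ is the sum of $|\alpha(p)-\alpha(q)|$ over its pairs, where $p$ and $q$ are the two ports of the pair. A perfect matching is *local* if it is non-crossing and pairs only entries assigned to the same sector.

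**Lemma 6 (Local Matchings Compute the Norm).** *For every sequence $u$ of pieces, the least cost of a local matching of $u$ is $\|\langle u\rangle\|$.*

*Proof.* First consider any non-crossing perfect matching. If it is nonempty, one of its pairs consists of adjacent entries $p,q$. In the alternating product $\langle u\rangle$ these contribute a factor $h=g_p^{-1}g_q$ or $h=g_pg_q^{-1}$. Up to conjugation and inversion, $h$ is the product of the elements $\xi$ on the arcs between $p$ and $q$. Thus $\|h\|\le|\alpha(p)-\alpha(q)|$. Deleting the two entries leaves an alternating product with a non-crossing perfect matching. Since $\|ahb\|\le\|ab\|+\|h\|$, induction shows that $\|\langle u\rangle\|$ is at most the cost of the matching.

For the other inequality, subdivide each piece into *steps* between consecutive ports. For instance, $(2,5)$ becomes $(2,3),(3,4),(4,5)$. A step along the first arc of $F$ represents $x_F^{\pm1}$, and every other step represents $1$. The steps along first arcs therefore spell a word for $\langle u\rangle$. Take an optimal folding of this word. Whenever it pairs a step $(p,q)$ with a later step $(q,p)$, match the two entries $p$ and match the two entries $q$. In every remaining step, match its own two entries. The result is a local matching of the subdivided sequence. By Theorem 1, its cost is $\|\langle u\rangle\|$.

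It remains to undo the subdivision. This amounts to repeatedly deleting two adjacent entries with the same port and the same sector. If they are matched to each other, drop the pair. Otherwise, match their two partners to each other. The new chord is the concatenation of the two old chords, so it crosses no other chord. Its ends belong to the same sector, and by the triangle inequality the cost does not increase. ∎

### 3.3 The Matching Formula

By parity, every pair in a non-crossing perfect matching of the port sequence joins a start entry to an end entry.

**Theorem 7 (Matching Formula).** *Consider the perfect matchings between the start entries and the end entries of the port sequence of $\gamma$. The least cost of such a matching is $W(\gamma)$. The least cost of a non-crossing one is $\sigma(\gamma)$. Moreover, $A(\gamma)=\sum_i(\alpha(t_i)-\alpha(s_i))$.*

*Proof.* The statement about $\sigma$ follows from Theorem 1 and Lemmas 5 and 6, using a single sector.

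Let $p$ be the first arc of a face $F$. The winding number of $F$ is the exponent sum of $x_F$, so Lemma 5 gives
$$wn(F,\gamma)=\#\{i:t_i\ge p\}-\#\{i:s_i\ge p\}.$$
Multiplying by $A(F)$ and summing gives the formula for $A(\gamma)$. The same identity shows that in any matching, at least $|wn(F,\gamma)|$ pairs have their ports on opposite sides of arc $p$. Equality holds for all faces at once if we match the start ports and the end ports in sorted order. ∎

For example, take two loops $x,y$ side by side at one vertex, with areas $a$ and $b$. The ports $0,1,2,3$ have positions $0,a,a,a+b$. The walk $xyx^{-1}y^{-1}$ has port sequence $0,1,2,3,1,0,3,2$. Matching equal ports costs nothing, so $W=0$. That matching has crossings, and the cheapest non-crossing one costs $\sigma=2\min(a,b)$.

Call a matching *monotone* if $\alpha(s)\le\alpha(t)$ whenever a start entry $s$ is matched to an end entry $t$. Since all areas are positive, this condition does not depend on their values.

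**Corollary 8 (Interior Boundary Characterization).** *A generic curve $\gamma$ with $\operatorname{whit}(\gamma)>0$ is a positive interior boundary iff its port sequence has a monotone non-crossing perfect matching. It is self-overlapping iff, in addition, $\operatorname{whit}(\gamma)=1$.*

*Proof.* By Theorem 7, a matching costs at least $A(\gamma)$, with equality iff it is monotone. Hence a monotone non-crossing perfect matching exists iff $\sigma(\gamma)=A(\gamma)$. ∎

## 4 Depth and Running Time

Theorem 7 and the usual dynamic program over intervals compute $\sigma(\gamma)$ in $O(L^3)$ time. In this section, we show that only $O(Ld)$ intervals and $O(Ld^2)$ ways of splitting them are needed (Theorem 11). We then prove the corresponding lower bound (Theorem 15).

### 4.1 Balanced Sectors

Give each port a *weight* equal to the multiplicity of its edge. The total weight is $2\ell$. Mark the first port, the last port, and every port at which the running total of the weights reaches or passes a new multiple of $d$.

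Replace each traversal $(s_i,t_i)$ by the pieces $(s_i,c_1),(c_1,c_2),\dots,(c_r,t_i)$, where $c_1,\dots,c_r$ are the marked ports strictly between $s_i$ and $t_i$, in order from $s_i$ to $t_i$. Let $u$ be the resulting sequence of pieces, and let $u_1,\dots,u_M$ be its entries. By Lemma 5, $\langle u\rangle$ is the class of $\gamma$.

**Lemma 9 (Balanced Sectors).** *We have $M\le6\ell$, and fewer than $4d$ entries are assigned to each sector.*

*Proof.* Apart from the first and last ports, at most $2\ell/d$ ports are marked. By Observation 4, each of them subdivides at most $d$ traversals. So there are at most $3\ell$ pieces.

A traversal contributes at most one piece to a given sector. If it contributes one, then it has a port strictly inside the sector or it covers the whole sector. The ports strictly inside have total weight less than $d$, as none of them is marked. At most $d$ traversals cover the sector, again by Observation 4. The sector thus has fewer than $2d$ pieces. ∎

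### 4.2 The Gap Graph

Replace each vertex of degree greater than $4$ by a small plane tree of vertices of degree $3$. Add the new edges to $T$, and route $\gamma$ through the small tree along simple paths. This changes neither the ports nor the sequence $u$. The tree $T$ still has $O(L)$ vertices, and each is visited $O(d)$ times.

At each vertex, consecutive edges of $G$ form at most four angles, and $Z$ crosses each angle once. For a sector $S$, let $T_S$ be the set of vertices at which $S$ crosses an angle. Since $Z$ follows $T$, this set spans a subtree. It contains the vertices attached to all ports of $S$. Every vertex belongs to at most four of the sets $T_S$.

The *gaps* of $u$ are numbered $0,\dots,M$, where gap $i$ follows entry $i$ and precedes entry $i+1$. The traversals of cotree edges cut $\gamma$ into $\ell+1$ walks in $T$, possibly of length zero. Each of these walks occupies one gap, with the first in gap $0$ and the last in gap $M$. For a gap $i$, let $T_i$ be the union of

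- the sets $T_S$ for the sectors of the one or two entries next to the gap, and
- the vertex set of the walk that occupies the gap, if there is one.

The *gap graph* $H$ has the gaps as its vertices. Two gaps $i\ne j$ are adjacent if $T_i\cap T_j\neq\emptyset$.

**Lemma 10 (Structure of the Gap Graph).**

1. *Each $T_i$ spans a subtree of $T$, and each vertex of $T$ lies in $O(d)$ of these subtrees.*
2. *If entries $a<b$ are assigned to the same sector, then any two of the gaps $a-1,a,b-1,b$ are equal or adjacent.*
3. *The gaps $0$ and $M$ are adjacent.*

*Proof.* A gap inside a piece involves only one sector. A gap between two pieces of one traversal involves two sectors that share a marked port, so their subtrees share a vertex. Every other gap is occupied by a walk, and this walk contains the vertices attached to the ports next to the gap. In all cases $T_i$ is connected.

A vertex $v$ lies in at most four sets $T_S$. By Lemma 9, each of them is used by fewer than $8d$ gaps. In addition, $v$ lies on $O(d)$ of the walks, since it is visited $O(d)$ times. This proves part 1.

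In part 2, all four subtrees contain $T_S$ for the common sector $S$. In part 3, both subtrees contain the basepoint of $\gamma$. ∎

### 4.3 The Algorithm

We can now prove our main result.

**Theorem 11 (Computing Minimum Homotopy Area).** *The minimum homotopy area of a closed walk of length $L$ and depth $d$ in a plane graph can be computed in $O(Ld^2)$ time.*

*Proof.* For gaps $i\le j$ with $j-i$ even, let $K(i,j)$ be the least cost of a local matching of the entries $i+1,\dots,j$. It is $\infty$ if there is none, and $K(i,i)=0$. By Theorem 1 and Lemma 6, $\sigma(\gamma)=K(0,M)$. We compute $K$ only on edges of $H$. These include the pair $(0,M)$ by Lemma 10.

Let $i<j$ be adjacent in $H$, with $j-i$ even. We claim that $K(i,j)$ is the minimum of the following terms:

- (a) $|\alpha(u_{i+1})-\alpha(u_j)|+K(i+1,j-1)$, if entries $i+1$ and $j$ are assigned to the same sector;
- (b) $K(i,k)+K(k,j)$, for each common neighbor $k$ of $i$ and $j$ such that $i<k<j$ and $k-i$ is even.

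In (a), the gaps $i+1$ and $j-1$ are equal or adjacent by Lemma 10. So the recurrence never leaves $H$.

Every finite term is the cost of a local matching. Conversely, take an optimal local matching. If it pairs entry $i+1$ with entry $j$, its cost is at least term (a). Otherwise, its outermost pairs divide the interval at gaps
$$i=k_0<k_1<\dots<k_r=j,\qquad r\ge2,$$
where entry $k_{t-1}+1$ is matched to entry $k_t$. By Lemma 10, the gaps $k_{t-1}$ and $k_t$ are adjacent. Together with the edge $ij$, these edges form a cycle in $H$. By Lemma 3, some $k_t$ with $0<t<r$ is adjacent to both $i$ and $j$. No pair of the matching straddles $k_t$, so its cost is at least term (b) for $k=k_t$. This proves the claim.

We turn to the running time. Dual distances are integers bounded by $d$, so Dijkstra's algorithm with buckets finds $T^*$ in $O(L)$ time. By tracing $Z$ and $\gamma$, we list for each vertex of $T$ the $O(d)$ gaps whose subtrees contain it, in $O(Ld)$ time overall. Forming all pairs in each list and removing duplicates by radix sort constructs $H$ in $O(Ld^2)$ time. By Lemmas 3, 9, and 10, its triangles can be listed within the same bound. Assign each triangle $i<k<j$ to the edge $ij$, and process the edges in order of increasing $j-i$. Each edge and each triangle then takes constant time. ∎

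Backtracking recovers an optimal matching. By the first half of the proof of Lemma 6, it describes a minimum homotopy, which sweeps a face once for each pair that straddles its first arc.

**Corollary 12 (Recognizing Curve Classes).** *Let $\gamma$ be a generic curve with $n\ge1$ crossings and depth $d$. In $O(nd^2)$ total time one can compute $\sigma(\gamma)$ and all values $\sigma(\gamma_v)$, and decide whether $\gamma$ has zero obstinance, is a positive interior boundary, is self-overlapping, or is irreducible.*

*Proof.* The winding numbers and the Whitney index can be computed in linear time; see [9] for the latter. Theorem 11 therefore gives the first three tests.

The two visits to a crossing $v$ belong to walks that occupy gaps $i\le j$. Both $T_i$ and $T_j$ contain $v$, so the algorithm computes $K(i,j)$. The pieces between these gaps represent $\gamma_v$, and hence $K(i,j)=\sigma(\gamma_v)$ by Theorem 1 and Lemma 6. The signed area $A(\gamma_v)$ is the sum of $\alpha(t)-\alpha(s)$ over the same pieces, and is found from prefix sums.

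Finally, $\gamma$ is irreducible iff $\sigma(\gamma_v)>A(\gamma_v)$ for all $v$. Indeed, equality holds if $\gamma_v$ is self-overlapping. Conversely, suppose equality holds, and decompose $\gamma_v$ by Theorem 2. Signed area is additive, so $\sum_i W(C_i)=\sum_i A(C_i)$, and no $C_i$ is the reversal of a self-overlapping curve. The first curve $C_1$ is then self-overlapping. It is either $\gamma_v$ or a direct split of $\gamma_v$, and in both cases it is a direct split of $\gamma$. ∎

### 4.4 A Lower Bound for Every Depth

The *combinatorial clique hypothesis* states that for every $k\ge3$ and $\delta>0$, no combinatorial algorithm detects a $k$-clique in a graph on $V$ vertices in $O(V^{k-\delta})$ time. As usual, "combinatorial" is an informal term that excludes fast matrix multiplication and related algebraic methods. Our reduction uses no such methods.

With unit weights, $\|w\|$ equals the length $|w|$ minus twice the largest number of pairs in a folding. Maximizing this number is the RNA folding problem. In our notation, the known reduction from clique detection reads as follows.

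**Theorem 13 (Hardness of Folding [1, Theorem 2 and its proof]).** *There is a constant $c$ such that the following holds for every fixed $k$. From a graph on $v$ vertices, a combinatorial algorithm constructs in $O(v^{k+c})$ time a word $w$ with unit weights and an integer $\tau$, such that the graph has a $3k$-clique iff $\|w\|<\tau$.*

We may assume $1\le\tau\le|w|$, since otherwise the answer is immediate. A commutator lets us combine many such instances without increasing the depth.

**Lemma 14 (Combining Instances).** *Let $w_1,\dots,w_r$ be words of length at most $\lambda$ with unit weights, and let $\tau_1,\dots,\tau_r$ be positive integers. In $O(r\lambda)$ time one can construct a closed walk $\gamma$ of length $O(r\lambda)$ and depth $O(\lambda)$ with*
$$\sigma(\gamma)=2\sum_{i=1}^r\min(\tau_i,\|w_i\|).$$

*Proof.* Make the alphabets disjoint. Start with a path $v_1,\dots,v_r$. At $v_i$, attach side by side one loop of area $1$ for each generator used in $w_i$, and one further loop $z_i$ of area $\tau_i$. The walk follows the path, spells $w_iz_iw_i^{-1}z_i^{-1}$ at $v_i$, and finally returns along the path. Every bounded face borders $F_{ext}$, so the bounds on length and depth hold.

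A folding can pair letters only within one commutator. If it leaves $z_i$ and $z_i^{-1}$ unpaired, that commutator costs at least $2\tau_i$. This cost is attained by pairing $w_i$ with $w_i^{-1}$. If it pairs them, that pair separates $w_i$ from $w_i^{-1}$, and the least possible cost is $2\|w_i\|$. Now apply Theorem 1. ∎

On walks with $d\le L^\eta$, Theorem 11 gives the running time $O(L^{1+2\eta})$.

**Theorem 15 (Optimality for Every Depth).** *Let $0<\eta\le1$ and $0<\varepsilon\le1$. Under the combinatorial clique hypothesis, no combinatorial algorithm computes $\sigma(\gamma)$ in $O(L^{1+(2-\varepsilon)\eta})$ time for all closed walks of depth at most $L^\eta$. This holds even if all areas are integers between $1$ and $L$.*

*Proof.* Suppose such an algorithm exists. Fix an integer $k>3c/\varepsilon$, and put
$$\theta=\frac{3k\eta}{3k\eta+(1-\eta)(k+c)}\in(0,1],\qquad \beta=3k(1-\theta)+\theta(k+c).$$
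These values satisfy $\eta\beta=\theta(k+c)$.

Given a graph on $V$ vertices, divide the vertices into $O(V^{1-\theta})$ groups of size $O(V^\theta)$. Every $3k$-clique lies in the union of some $3k$-tuple of groups. Apply Theorem 13 to the subgraph induced by each such union. This gives $O(V^{3k(1-\theta)})$ words $w_i$ of length $O(V^{\eta\beta})$, with thresholds $\tau_i$.

Lemma 14 combines them, in $O(V^\beta)$ time, into a walk of length $O(V^\beta)$ and depth $O(V^{\eta\beta})$. The graph has a $3k$-clique iff $\sigma(\gamma)<2\sum_i\tau_i$. Append a long new path, traversed out and back, so that $L=\Theta(V^\beta)$ and $d\le L^\eta$. This does not change $\sigma$.

The assumed algorithm now detects the clique in $O(V^{\beta+(2-\varepsilon)\eta\beta})$ time. The exponent is
$$3k(1-\theta)+(3-\varepsilon)\theta(k+c)\ \le\ 3k-\theta(\varepsilon k-3c)\ <\ 3k,$$
which contradicts the hypothesis. ∎

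## 5 Self-Overlapping Curves on the Sphere

In this section, we describe the immersed disks bounded by a spherical polygon as non-crossing matchings (Theorem 16), and we count them (Theorem 17).

Let $\gamma$ be a closed polygon on $\mathbb S^2$ with $N\ge3$ edges, each a great-circle arc shorter than $\pi$. We assume that no three vertices lie on a great circle. A *filling* of $\gamma$ is a continuous, locally injective, orientation-preserving map $\Phi:\mathbb D^2\to\mathbb S^2$ whose restriction to the boundary is $\gamma$. We identify fillings that differ by a homeomorphism of $\mathbb D^2$ fixing the boundary. The polygon is *self-overlapping* if it has a filling.

We place the poles generically, so that they lie on no great circle through two vertices. The vertices then have distinct longitudes. Every edge runs eastward or westward through an interval of longitudes shorter than $\pi$.

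### 5.1 Wedges and Cells

At each vertex, a filling occupies the angle to the left of $\gamma$, which is less than $2\pi$. This angle contains zero, one, or two of the directions north and south. We call these directions the *rays* of the vertex. They cut the angle into *wedges*, each lying east or west of the vertex.

Follow $\gamma$, and sweep each angle from the incoming edge to the outgoing edge. This produces a cyclic list in which $m\le3N$ wedges alternate with *separators*, namely edges and rays. Call eastward edges and south rays *lower* separators, and call westward edges and north rays *upper* separators. An east wedge is preceded by an upper separator and followed by a lower one. For a west wedge the reverse holds. In particular, east and west wedges alternate.

Write the list around a circle, and draw a non-crossing perfect matching of the wedges as chords. Each chord joins an east wedge to a west wedge. Its *span* is the interval of longitudes running eastward from the vertex of its east wedge to the vertex of its west wedge.

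The chords divide the disk into *cells*, whose boundaries alternate between chords and separators. The separators of a cell are all upper or all lower, and each chord borders one cell of each kind. Two chords of a cell that meet at a ray have consecutive spans. We call the matching *valid* if no chord joins two wedges at the same vertex, and every cell is of one of the following two types.

- A *polar cell* contains no edge, and its spans have total length $2\pi$.
- An *edge cell* contains exactly one edge $e$. All its spans are shorter than $\pi$. Each of its rays *hits* $e$, meaning that its extension toward the pole meets the interior of $e$.

In an edge cell, all vertices lie within the longitudes of $e$. Since the spans are shorter than $\pi$, they tile this interval from west to east.

**Theorem 16 (Fillings as Matchings).** *The fillings of $\gamma$ are in bijection with the valid matchings of its wedges.*

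*Proof.* Let $\Phi$ be a filling. A *fiber* is a component of the preimage of a meridian with its poles removed. By local injectivity, each fiber maps injectively to a segment of the meridian. A fiber that contains no vertex has a *top*, which is an edge or a preimage of the north pole, and similarly a *bottom*.

As we move such a fiber eastward or westward, its top and bottom stay the same until it runs into a vertex. This happens within one full turn. Otherwise both ends would be at poles, and the fibers would close up to form a sphere inside $\mathbb D^2$. The fibers through the vertices therefore cut the disk into trapezoids.

Since longitudes are distinct, the west side of each trapezoid contains exactly one vertex, where the trapezoid occupies an east wedge. Likewise, it occupies one west wedge on its east side. Every wedge belongs to exactly one trapezoid. The two wedges of a trapezoid lie at different vertices. Otherwise the trapezoid would have width $2\pi$ and run from pole to pole, so both wedges would be bounded by two rays. But a vertex has at most one such wedge.

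In each trapezoid, join the two wedges by an arc that meets each fiber once. These arcs have disjoint interiors and define a non-crossing perfect matching. The trapezoids whose top is a given edge $e$ follow one another along $e$, and consecutive ones share a north ray that hits $e$. Their upper halves thus form an edge cell. Similarly, the upper halves around a preimage of the north pole form a polar cell. Their spans add up to $2\pi$ because $\Phi$ is injective near that point. The same reasoning applies to the lower halves, so the matching is valid.

Conversely, take a valid matching. Define the top of a chord to be the edge of its upper cell, or the north pole if that cell is polar. Define its bottom likewise. At either end of the span, the upper separator next to the wedge is the top edge itself or a ray that reaches the top. The same holds below. The vertex therefore lies weakly between the bottom and the top.

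We claim that the top lies strictly above the bottom in the interior of the span. This is clear if either is a pole. Otherwise the span is shorter than $\pi$, and the two edges lie on distinct great circles. Such circles meet at most once over the span, and they cross where they meet. As the top is weakly above the bottom at both ends, the claim follows.

Each chord thus determines a trapezoid on the sphere that occupies its two wedges. Cut it along an arc between these wedges that is monotone in longitude. The halves belonging to one cell fit together along its rays. They form an embedded disk, which is either a polar cap or the region between an edge and a monotone chain of arcs.

In the chord diagram, shrink every ray to a point. The result is still a disk. Map each cell homeomorphically onto its embedded disk, consistently along the chords. The boundary is mapped to $\gamma$, with the disk on its left. The map is locally injective across each chord, since the two halves of a trapezoid lie on opposite sides of its arc. It is locally injective at each vertex, since the wedges there add up to an angle less than $2\pi$. Hence it is a filling.

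The fibers of this filling recover the trapezoids that we started with. Conversely, any filling is determined by its trapezoids and their gluing along rays, which its matching records. The two constructions are therefore inverse to each other. ∎

### 5.2 Counting Fillings

Let $\omega>2$ be any exponent such that $N\times N$ integer matrices can be multiplied with $O(N^\omega)$ arithmetic operations. One may take $\omega=2.372$ [25]. Each geometric test below involves a constant number of points and counts as one operation.

**Theorem 17 (Recognition on the Sphere).** *The fillings of a spherical polygon with $N$ edges can be counted with $O(N^\omega)$ arithmetic operations. Whether the polygon is self-overlapping can be decided in $O(N^\omega)$ time.*

*Proof.* Number the separators $0,\dots,m$, where $0$ and $m$ denote the same edge. Wedge $i$ lies between separators $i-1$ and $i$. Let $\operatorname{ray}(i)$ and $\operatorname{edge}(i)$ indicate the type of separator $i$. Let $\operatorname{hit}(k,e)$ indicate that $k$ is a ray, $e$ is an edge, and $k$ hits $e$.

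Fix a reference meridian through no vertex. For the chord joining wedges $i+1$ and $j$, let $\operatorname{short}(i,j)$ indicate that its span is shorter than $\pi$, and let $\operatorname{ref}(i,j)$ indicate that its span contains the reference meridian. A cell without an edge is polar iff exactly one of its spans contains this meridian.

Let $Y(i,j)$ count the non-crossing perfect matchings of wedges $i+1,\dots,j$ that contain the chord from $i+1$ to $j$, have no chord within a single vertex, and enclose only polar cells and edge cells. It is zero if $j-i$ is odd or if wedges $i+1$ and $j$ lie at the same vertex. Put $Y_s=\operatorname{short}\cdot Y$. For $b\in\{0,1\}$, let $Y_b$ equal $Y$ where $\operatorname{ref}=b$, and zero elsewhere.

A *chain* is a sequence of separators $k_0<\dots<k_r$, counted with weight $\prod_t Y(k_{t-1},k_t)$. We use the following tables for chains from $i$ to $j$.

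- $P_b(i,j)$ counts chains of rays in which exactly $b$ spans contain the reference meridian.
- $B(i,j)$ counts chains of short chords with exactly one edge, which is hit by all rays of the chain.
- $R(i,j)$ and $Q(i,j)$ count those chains of $B(i,j)$ whose edge is $i$ and $j$, respectively.

On the diagonal, $P_0=\operatorname{ray}$, $P_1=0$, and $Q=R=B=\operatorname{edge}$. For $i<j$, removing an end chord or cutting at the edge gives
$$
\begin{aligned}
P_b(i,j)&=\operatorname{ray}(j)\sum_{b'=0}^{b}\ \sum_{i\le k<j}P_{b'}(i,k)\,Y_{b-b'}(k,j),\\
R(i,j)&=\operatorname{hit}(j,i)\sum_{i\le k<j}R(i,k)\,Y_s(k,j),\\
Q(i,j)&=\operatorname{hit}(i,j)\sum_{i<k\le j}Y_s(i,k)\,Q(k,j),\\
B(i,j)&=\sum_{i\le k\le j}Q(i,k)\,R(k,j).
\end{aligned}
$$
The cell directly enclosed by the chord from wedge $i+1$ to wedge $j$ is bounded by that chord and a chain from $i+1$ to $j-1$. So, apart from the zero cases above,
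$$Y(i,j)=P_{1-\operatorname{ref}(i,j)}(i+1,j-1)+\operatorname{short}(i,j)\,B(i+1,j-1).$$
The outermost cell contains the edge $0$. By Theorem 16, the number of fillings is therefore $\sum_{k<m}R(0,k)Y_s(k,m)$.

Apart from their end terms, the recurrences involve a constant number of sums of the form $\sum_{i<k<j}U(i,k)U'(k,j)$. Suppose we know these sums at $(i,j)$, as well as all entries for proper subintervals of $[i,j]$. Then we obtain $Y$, next $P_b,Q,R$, and finally $B$ at $(i,j)$ with $O(1)$ operations.

We evaluate the sums by Valiant's scheme [24]. Pad the index set to a power of two, and let $I<J$ be index intervals of equal size. To *complete* the block $I\times J$, we assume that all other entries within $[\min I,\max J]$ are known. We also assume that the sums in the block already include all $k$ strictly between $I$ and $J$. A block of size one is completed directly. Otherwise, halve the intervals into $I_1<I_2$ and $J_1<J_2$, and proceed as follows.

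1. Complete $I_2\times J_1$.
2. Add the terms with $k\in I_2$ to $I_1\times J_1$, and complete it.
3. Add the terms with $k\in J_1$ to $I_2\times J_2$, and complete it.
4. Add the terms with $k\in I_2\cup J_1$ to $I_1\times J_2$, and complete it.

Each addition consists of a constant number of products of blocks that are already known. A block of size $h$ thus takes $t(h)=4t(h/2)+O(h^\omega)=O(h^\omega)$ operations. To fill the tables, recursively fill the two halves of the index set and then complete the block between them. This takes $O(N^\omega)$ operations in total.

For the decision problem, replace every positive table entry by $1$ as soon as it is computed. The recurrences use no subtraction of counts, so this preserves which entries are zero. All numbers then have $O(\log N)$ bits. ∎

**Corollary 18 (Generic Spherical Curves).** *Whether a generic curve on the sphere with $n\ge1$ crossings is self-overlapping can be decided in $O(n^\omega)$ time.*

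*Proof.* Subdivide the graph of the curve to make it simple, and draw it with straight edges in linear time [21], preserving its embedding. Inside a small circle around each crossing, replace the two strands by two crossing chords. Perturb the vertices into general position and project centrally onto a hemisphere. The resulting polygon has $O(n)$ edges. It differs from the given curve by an orientation-preserving homeomorphism of the sphere, so Theorem 17 applies. ∎

## 6 Discussion

We expressed minimum homotopy area as a non-crossing matching problem on a line, and used this to compute it in $O(Ld^2)$ time. A second matching problem, on the wedges of a polygon, recognizes self-overlapping curves on the sphere.

Our lower bound has two limitations. First, it is conditional and concerns only combinatorial algorithms. In view of the recent subcubic algorithm for all-pairs shortest paths [2], can algebraic methods achieve $O(Ld^{2-\varepsilon})$ time for every depth? Second, the hard walks retrace their edges, and may acquire on the order of $Ld$ crossings when they are made generic. We have therefore not shown that $O(nd^2)$ is optimal for generic curves, and our bound is cubic when $d$ is proportional to $n$. Is near-quadratic time possible for all generic curves? Finally, is there an analogue of depth on the sphere under which self-overlapping curves can be recognized in linear time?
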